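\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\fh}{\hat f_n}
\newcommand{\ph}{\hat\phi}
\newcommand{\Ph}{\hat P}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\lap}{\lessapprox}

\title{Weighted total variation convergence of the log-concave maximum likelihood estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the log-concave maximum likelihood estimator $\fh$ of a density $f_0$ on $\R^d$ in weighted total variation norms. Cule and Samworth proved almost sure convergence for the weights $e^{a\|x\|}$, where $a$ is smaller than the exponential decay rate $a_0$ of the limit. We first show that the form of the weight is unimportant. If $f_0$ is within constant factors of a log-concave density, as is any finite Gaussian location mixture, then almost sure convergence holds for every weight that belongs to $L^p(f_0)$ for some $p>1$. The reason is a pointwise inequality: off an event of small probability, the mean of $\fh(x)$ is at most $n^{o(1)}f_0(x)$, however small $f_0(x)$ may be. We then find the rate of convergence in the exponentially weighted norms when $f_0$ is log-concave. For every $d$ and every $a\in[0,a_0)$, the worst-case risk is $n^{-r}$ up to logarithmic factors, where $r=\min\{2/(d+4),\,1/d,\,1-a/a_0\}$.
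\end{abstract}

\section{Introduction}

A shape constraint allows a density to be estimated by maximum likelihood with no tuning parameter, an idea that goes back to \citet{Gre}. For multivariate data, the best understood constraint is log-concavity. The estimator $\fh$ based on a sample $X_1,\ldots,X_n$ from $f_0$ exists and is unique when $n\ge d+1$, and $\log\fh$ is piecewise affine on the convex hull of the data and $-\infty$ elsewhere \citep{CSS}.

The main theorem of \citet{CS} describes its limit. Under mild conditions, one log-concave density $f^*$ is closest to $f_0$ in Kullback--Leibler divergence, and if $f^*(x)\le e^{-a_0\|x\|+b_0}$, then
\begin{equation}\label{CS}
\int w|\fh-f^*|\stackrel{a.s.}{\rightarrow}0
\end{equation}
for $w(x)=e^{a\|x\|}$ with $a<a_0$. \citet{DSS} removed all conditions but a finite mean and non-degeneracy. They and \citet{SHD} also allowed $\log w$ to be sublinear, and the convex ordering of \citet{DSS} gives \eqref{CS} for convex $f_0$-integrable weights.

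Later work has concentrated on unweighted losses. For log-concave $f_0$ and $d\ge2$,
\begin{equation}\label{Hell}
\E\int\bigl(\fh^{1/2}-f_0^{1/2}\bigr)^2\le C_d\,n^{-2/(d+1)}\log n,
\end{equation}
by \citet{KS} for $d\le 3$ and \citet{KDR} for $d\geq4$. The latter authors also showed that the minimax total variation rate is $n^{-2/(d+4)}$ up to logarithms, using a different estimator. \citet{BS} obtained Hellinger rates under misspecification.

This paper concerns the weight, and answers two questions about \eqref{CS}. The first is which weights are allowed. Theorem~\ref{Thm:Weights} gives \eqref{CS} for every measurable $w\geq0$ with $\int w^pf_0<\infty$ for some $p>1$, provided that $f_0$ is within constant factors of a log-concave density. The weight may be irregular, unbounded near the edge of the support, or of faster than exponential growth. Integrability is necessary in general, so the range of $p$ is the best possible, apart from its endpoint.

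The second question is how fast the convergence is. For log-concave $f_0$, Theorem~\ref{Thm:Rates} shows that
\[
\E\int e^{a\|x\|}|\fh(x)-f_0(x)|\,dx\le Cn^{-r}\log^Cn,\qquad r=\min\Bigl\{\frac2{d+4},\,\frac1d,\,1-\frac a{a_0}\Bigr\},
\]
and that $r$ cannot be increased. So the weight leaves the exponent unchanged up to a threshold, beyond which the tail dominates. Interpolation from \eqref{Hell} gives only the exponent $\min\{1,2(1-a/a_0)\}/(d+1)$. When $a=0$ it is enough to bound $\fh$ from above, since both densities integrate to one. The main difficulty for $a>0$ is to bound it from below in the tail.

Some things are left open. We do not settle whether $w\in L^1(f_0)$ suffices, and we do not identify the logarithmic factors. Neither theorem covers arbitrary misspecification. For Theorem~\ref{Thm:Rates} this is unavoidable, since under a moment condition of order $q$ the risk can be as large as $n^{-(q-1)/(2q)}$ \citep[Theorem~6]{BS}.

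Section~\ref{Sec:Geom} collects the geometry that we need. Sections~\ref{Sec:Weights} and~\ref{Sec:Rates} treat general and exponential weights respectively. The deviation inequalities and the lower bounds for Section~\ref{Sec:Rates} are proved in the Appendix.

\section{Geometry of log-concave densities}\label{Sec:Geom}

Let $g$ be an upper semi-continuous log-concave density, let $\phi=\log g$, and write $|V|$ for Lebesgue measure. An isotropic log-concave density satisfies
\begin{equation}\label{iso}
c\,\one_{\{\|x\|\le c\}}\le g(x)\le Ce^{-c\|x\|},
\end{equation}
with constants depending only on $d$ \citep{LV,KS}. After an affine change of coordinates we may therefore assume that $g$ has mean zero, has maximum one, and satisfies \eqref{iso}. The convex set $K_t=\{\phi>-t\}$ then lies in a ball of radius $C(1+t)$, its complement has $g$-measure at most $C(1+t)^de^{-t}$, and $K_0$ is empty.

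Throughout, $n$ is large and $\Lambda=\lceil5\log n\rceil$. We write $A\lesssim B$ for $A\le CB$, and $A\lap B$ for $A\le C\Lambda^CB$. Constants may depend on $d$ and on the parameters $M$ and $\theta$ introduced below.

We measure the mass available near a point $x$ by
\[
m(x)=\inf\Bigl\{\int e^{-\alpha}g:\ \alpha\text{ affine},\ \alpha(x)=0\Bigr\}.
\]
Thus $-\log m$ is the Cram\'er transform of $g$. The function $m$ is log-concave, is positive exactly on the interior of the support, and satisfies $m\le m(0)=1$. By Jensen's inequality,
\begin{equation}\label{sym}
m(x)\ge|S|\inf_{x+S}g\quad\text{whenever }S=-S.
\end{equation}
Our first lemma uses exponential tilting to find coordinates adapted to $x$, a device familiar from \citet{Kla}.

\begin{lemma}\label{Lem:Frame}
Let $x\in K_{2\Lambda}$ have $m(x)>0$. There are an affine function $\alpha$ with $\alpha(x)=0$ and a centred ellipsoid $E$ such that:
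\begin{enumerate}
\item[(a)] $|\alpha|\le1$ and $g\asymp g(x)$ on $x+E$, and $g(x)|E|\asymp\Lambda^{-d}m(x)$;
\item[(b)] $\int e^{-\alpha}g=m(x)$, and $\alpha\ge-C\Lambda$ on $K_\Lambda$;
\item[(c)] for $\epsilon\in(0,1]$ and $s\ge0$, the set $\{\phi-\phi(x)+\epsilon\alpha<s\}$ has $g$-measure $\lesssim e^s\epsilon^{-d}m(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
As a function of $\nabla\alpha$, the integral defining $m(x)$ is lower semi-continuous and coercive. It is finite on an open set, because integrable log-concave functions decay exponentially. It therefore has a minimiser $\alpha$, and the density $e^{-\alpha}g/m(x)$ has mean $x$. Let $z=z(y)$ be affine coordinates in which this density is isotropic, with $dy=v\,dz$. By \eqref{iso}, $g(x)\asymp m(x)/v$ and
\begin{equation}\label{frame}
g(x)e^{\alpha(y)}\one_{\{\|z\|\le c\}}\lesssim g(y)\lesssim g(x)e^{\alpha(y)-c\|z\|}.
\end{equation}
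Since $g\le1$, the first inequality gives $\|\nabla_z\alpha\|\lesssim\Lambda$, so (a) holds with $x+E=\{\|z\|\le c'/\Lambda\}$. The second inequality gives the lower bound in (b). On the set in (c) we also have $g\le g(x)e^{s-\epsilon\alpha}$. Take the geometric mean of this and the upper bound in \eqref{frame}, with weights $1/(1+\epsilon)$ and $\epsilon/(1+\epsilon)$. The result is $g\lesssim g(x)e^{s-c\epsilon\|z\|/2}$, and integration gives (c).
\end{proof}

Part (a) of the next lemma adapts the polytope construction of \citet{Dud}.

\begin{lemma}\label{Lem:Planes}
Let $\psi$ be concave, and let $B_R$ be the centred ball of radius $R$.
\begin{enumerate}
\item[(a)] Consider a collection of pairs $(y,\ell)$, where $y\in B_R$ and $\ell\ge\psi$ is affine with $\ell(y)=\psi(y)$ and $\|\nabla\ell\|\le L$. For $\eta>0$, one can select $\lesssim(1+RL/\eta)^{d/2}$ of the functions $\ell$ so that their minimum is at most $\psi(y)+\eta$ at each of the points $y$. If these points lie on the boundary of a convex body, the exponent may be replaced by $(d-1)/2$.
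\item[(b)] The part of $B_R$ on which $\|\nabla\psi\|\ge L$ and $\psi$ lies in a given interval of length $A$ has volume $\lesssim R^{d-1}A/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $p=-\nabla\ell$ and $\xi=y/R+p/L+\nu$. In general we take $\nu=0$, so that $\|\xi\|\le2$. In the boundary case, $\nu$ is an outward normal at $y$, with its length chosen so that $\|\xi\|=3$. For two pairs, the supporting property gives
\[
0\le\ell'(y)-\psi(y)\le(p-p')^\top(y-y'),
\]
and monotonicity of normals gives
\[
(\xi-\xi')^\top(y-y')\ge\|y-y'\|^2/R+(p-p')^\top(y-y')/L.
\]
Hence $\|y-y'\|\le R\|\xi-\xi'\|$, and then $\ell'(y)-\psi(y)\le RL\|\xi-\xi'\|^2$. Select a maximal $(\eta/RL)^{1/2}$-separated set of the points $\xi$.

(b) On a line in direction $e_i$, the part of the set on which $|\partial_i\psi|\ge L/d^{1/2}$ has length at most $2d^{1/2}A/L$. Integrate and sum over $i$.
\end{proof}

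We also use the standard fact that the points within distance $\rho\lesssim R$ of the boundary of a convex subset of $B_R$ have volume $\lesssim R^{d-1}\rho$.

\section{Convergence of the estimator under general weights}\label{Sec:Weights}

Let $X_1,X_2,\ldots$ be independent with density $f_0$ and distribution $P$. In this section we assume that, for some log-concave density $g$ and some $M\geq 1$,
\begin{equation}\label{comp}
M^{-1}g\le f_0\le Mg.
\end{equation}
Write $\Pn$ for the empirical measure, $C_n$ for the convex hull of the sample, $\ph=\log\fh$, and $\Ph$ for the distribution with density $\fh$. We use the optimality of $\fh$ only through the following restatement of Remark~2.3 of \citet{DSS}.

\begin{lemma}\label{Lem:Coupling}
Given the data, there are $X\sim\Pn$ and $Y\sim\Ph$ with $\E(X\mid Y)=Y$ and $\E\{\ph(X)\mid Y\}=\ph(Y)$. Almost surely, $\ph$ is affine on the segment $[X,Y]$. If $h(x)$ is a convex function of $(x,\ph(x))$, then
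\begin{equation}\label{test}
\Ph h\le\Pn h.
\end{equation}
\end{lemma}
\begin{proof}
The function $\ph$ maximises $\Pn\psi-\int e^\psi$ over concave $\psi$. Perturbing it by a concave function shows that $\Ph h\le\Pn h$ for convex $h$, and perturbing it by $\pm\ph$ shows that $\Ph\ph=\Pn\ph$. By the theorem of \citet{Str}, convex ordering gives a coupling with $\E(X\mid Y)=Y$. The conditional Jensen inequality for $\ph$ must then be an equality, so the supporting affine function at $Y$ agrees with $\ph$ at $X$. Finally, \eqref{test} is Jensen's inequality for $(X,\ph(X))$.
\end{proof}

Let $\mathcal S$ consist of the half-spaces, their intersections with ellipsoids, and the sets $\{\phi+\ell<0\}$ with $\ell$ affine. This class has Vapnik--Chervonenkis dimension bounded in terms of $d$. Let $\Omega_n$ be the event that $C_n\subseteq K_\Lambda$ and
\begin{equation}\label{VC}
|\Pn(S)-P(S)|\le\tfrac12P(S)+C\Lambda/n\quad\text{for all }S\in\mathcal S.
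\end{equation}
For suitable $C$, the relative deviation inequality \citep[Theorem~5.1]{BBL} and the tail bound for $K_\Lambda$ give $\Pr(\Omega_n^c)\le n^{-2}$.

The next lemma is the analogue of Lemma~3 of \citet{CS}, which bounds $\fh$ above by a constant and below on fixed compact sets. Our lower bound is crude, but it holds as far out as the data allow. This is what rules out narrow spikes in part (c).

\begin{lemma}\label{Lem:Bounds}
Let $B=\exp\{(8d+18)\Lambda^{1/2}\}$. On $\Omega_n$:
\begin{enumerate}
\item[(a)] $\ph\le H$ for a constant $H\geq 0$;
\item[(b)] $\ph(x)\ge-B$ for all $x\in K_{2\Lambda}$ with $nm(x)\ge\Lambda^{d+2}$;
\item[(c)] $\fh(x)\lap B^dg(x)\max\{1,1/(nm(x))\}$ for all $x$ with $m(x)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $h=\max\ph$. Dilating about the mode and using concavity gives $s^{-d}\ge\int e^{(1-s)h+s\ph}\ge\exp\{(1-s)\Ph(h-\ph)\}$ for $s\in(0,1)$. Letting $s\to1$, we find that $\Pn(h-\ph)=\Ph(h-\ph)\le d$. So half of the data lie in the convex set $\{\ph\ge h-2d\}$. By John's theorem, this set is contained in an ellipsoid of volume at most $d^de^{2d-h}$. The ellipsoid has probability at least $1/4$ by \eqref{VC}, and $f_0\le M$, so $h$ is bounded.

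(b) Suppose that $x\in K_{2\Lambda}$, $nm(x)\ge\Lambda^{d+2}$ and $\ph(x)\le-b$, where $\exp(\Lambda^{1/2})\le b\le n$. We claim that there is a point $x'\in C_n$ with
\begin{equation}\label{step}
\ph(x')\le-b/3\quad\text{and}\quad m(x')\ge b^{1/(4d+8)}m(x).
\end{equation}
If (b) failed, we could start from $b=B$ and apply this claim $\lfloor\Lambda^{1/2}\rfloor$ times. Each application would have $b\ge\exp\{(8d+16)\Lambda^{1/2}\}$, so $m$ would be multiplied by more than $n$ in all. This is impossible because $m\le1$.

To prove the claim, take $\alpha$ and $E$ from Lemma~\ref{Lem:Frame}. Put $A=b^{1/(d+2)}$, which exceeds any fixed power of $\Lambda$, and define the concave function $\omega=\phi-\phi(x)+\alpha/A$. By concavity, $\ph\le-b$ on an open half $S$ of the ellipsoid $x+E/2$, and \eqref{VC} gives $\Pn(S)\gtrsim\Lambda^{-d}m(x)$.

Let $T=\{\omega<\log A\}$. Since $\omega\ge-C\Lambda$ on $C_n$, it follows from \eqref{test}, \eqref{VC} and Lemma~\ref{Lem:Frame}(c) that
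\[
\Ph(T)\le\Pn(1+\log A-\omega)_+\lesssim\Lambda A^{d+1}m(x).
\]
In the coupling of Lemma~\ref{Lem:Coupling}, Markov's inequality for $H-\ph(X)$ gives $\Pr(X\in S\mid Y)\le\{H-\ph(Y)\}/b$. The region where $\ph<-\Lambda$ contributes at most $1/n$ to $\Ph(H-\ph)$. Therefore
\[
\Pr(X\in S,\,Y\in T)\lesssim\frac{\Lambda\Ph(T)+1/n}{b}\lesssim\frac{\Lambda^2m(x)}{A},
\]
which is smaller than $\Pn(S)$. Consequently there are points $x_0\in S$ and $y_0\notin T$ in $C_n$ such that $\ph$ is affine on $[x_0,y_0]$.

Move from $x_0$ towards $y_0$, and let $y$ be the first point at which $\omega=\log A$ or $\alpha=A$. Put $x'=(x_0+y)/2$. Then $\ph(x')\le(H-b)/2\le-b/3$. There are two cases.

\emph{Case (i)}: $\omega(y)=\log A$. Since $\alpha(y)\le A$, we have $g(y)\gtrsim Ag(x)$. By log-concavity, $g\gtrsim A^{1/2}g(x)$ on $x'+E/4$.

\emph{Case (ii)}: $\alpha(y)=A$. Since $\omega(y)\ge\omega(x_0)\ge-C$ by concavity, we have $g(y)\gtrsim g(x)$. Hence $g\gtrsim g(x)$ on $x'+\mathrm{conv}(\{\pm(y-x_0)/2\}\cup E/4)$. This symmetric set has volume $\gtrsim A|E|$, because $|\alpha|\le1$ on $x+E$.

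In both cases \eqref{sym} gives $m(x')\gtrsim A^{1/2}\Lambda^{-d}m(x)$, which proves \eqref{step}.

(c) We may assume that $x\in C_n$. Let $m_0=\Lambda^{2d+3}/n$. If $m(x)\ge m_0$, put $x'=x$. Otherwise put $x'=\lambda x$, with $\lambda\in(0,1)$ chosen so that $m(x')=m_0$. Let $\alpha'$ and $E'$ be given by Lemma~\ref{Lem:Frame} at $x'$. Jensen's inequality gives $e^{-\alpha'(0)}\le m(x')\le1$, so $\alpha'(0)\ge0$ and hence $\alpha'(x)\le0$.

By \eqref{sym} and (b), $\ph\ge-B$ on $x'+E'/2$. Shrink this ellipsoid towards $x$ by the factor $1/B$. On its image, $\fh\gtrsim\fh(x)$ and $\alpha'\le1$. Using \eqref{test}, \eqref{VC} and Lemma~\ref{Lem:Frame}(b), we obtain
\[
\fh(x)B^{-d}|E'|\lesssim\Ph(\alpha'\le1)\le\Pn(2-\alpha')_+\lesssim\Lambda m(x').
\]
Thus $\fh(x)\lap B^dg(x')$, which is the assertion when $x'=x$.

In the other case, $\lambda\gtrsim1/\Lambda$, because $\|x\|\lesssim\Lambda$ and $m$ is bounded below near the origin. Let $E$ be the ellipsoid at $x$. On $\lambda(x+E)=x'+\lambda E$ we have $\phi\ge-\Lambda-C$, so $g\gtrsim g(x')$ on $x'+(\lambda/\Lambda)E$. Now \eqref{sym} gives $g(x')m(x)/g(x)\lap m_0$, as required.
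\end{proof}

We can now state our first main result. Recall that $f^*$ is the log-concave density closest to $f_0$, and that $f^*=f_0$ when $f_0$ is log-concave.

\begin{thm}\label{Thm:Weights}
Assume \eqref{comp}. There is a constant $C=C(d,M)$ such that the following hold, with $b_n=\exp\{C(\log n)^{1/2}\}$ and for any measurable $w\ge0$.
\begin{enumerate}
\item[(a)] For large $n$, we have $\E\{\fh(x)\one_{\Omega_n}\}\le b_nf_0(x)$ throughout the interior of the support of $f_0$.
\item[(b)] If $\int w\exp\{C(\log_+w)^{1/2}\}f_0<\infty$, and in particular if $\int w^pf_0<\infty$ for some $p>1$, then
\[
\int w|\fh-f^*|\stackrel{a.s.}{\rightarrow}0.
\]
\item[(c)] If $f_0$ is log-concave, $d\ge2$ and $1<p\le2$, then for large $n$,
\[
\E\Bigl\{\one_{\Omega_n}\int w|\fh-f_0|\Bigr\}\le b_n\Bigl(\int w^pf_0\Bigr)^{1/p}n^{-\frac2{d+1}(1-\frac1p)}.
\]
The exponent cannot be improved, even for a fixed $f_0$ and $w$.
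\end{enumerate}
\end{thm}

\noindent\textbf{Remark:} If $w$ is locally integrable on the interior of the support, then $\int w\fh<\infty$ almost surely, so $\int wf^*<\infty$ is necessary for the conclusion of (b). Condition \eqref{comp} allows multimodal densities. For instance, a finite mixture of the distributions $N_d(\mu_i,I)$ has a density comparable to $\exp\{-\mathrm{dist}(x,V)^2/2\}$, where $V=\mathrm{conv}\{\mu_i\}$. Indeed, $\min_i\|x-\mu_i\|^2-\mathrm{dist}(x,V)^2$ lies between $0$ and $\mathrm{diam}(V)^2$.

\begin{proof}
We enlarge $C$ as necessary.

(a) If $x\in C_n$, then some observation lies in the half-space $\{\alpha\le0\}$, for every affine $\alpha$ vanishing at $x$. By Markov's inequality, $\Pr(x\in C_n)\le Mnm(x)$. Since $\fh$ vanishes outside $C_n$, the result follows from Lemma~\ref{Lem:Bounds}(c).

(b) By Theorem~2 of \citet{BS}, the Hellinger distance between $\fh$ and $f^*$ is $O\{W_1(\Pn,P)^{1/4}\}$, where $W_1$ is the Wasserstein distance. The sequence $W_1(\Pn,P)$ is a reverse submartingale, and its mean is $O(n^{-c})$ for some $c=c(d)>0$ \citep{FG}. Doob's inequality along $n=2^j$ therefore gives $\delta=\delta(d)>0$ such that $\int|\fh-f^*|=O(n^{-2\delta})$ almost surely.

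Put $w_j=w\one_{\{w>2^{\delta j}\}}$ and
\[
G_j=g\max\{1,2^{1-j}/m\}\one_{C_{2^j}}.
\]
As in (a), $\E G_j\lesssim f_0$. Almost surely, $\Omega_n$ occurs for all large $n$, and then $\fh\le\exp(C'j^{1/2})G_j$ almost everywhere for $2^{j-1}<n\le2^j$. The variables $Z_j=\exp(C'j^{1/2})\int w_jG_j$ satisfy
\[
\sum_j\E Z_j\lesssim\int wf_0\sum_{j:2^{\delta j}<w}\exp(C'j^{1/2})\lesssim\int w\exp\{C(\log_+w)^{1/2}\}f_0<\infty.
\]
So $\sum_jZ_j<\infty$ almost surely. For large $j$,
\[
\int(w_j-w_{j+1})f^*\le2^{\delta(j+1)}\int|\hat f_{2^j}-f^*|+Z_j,
\]
and summing shows that $\int wf^*<\infty$. Finally, for $2^{j-1}<n\le2^j$,
\[
\int w|\fh-f^*|\le2^{\delta j}\int|\fh-f^*|+Z_j+\int w_jf^*\rightarrow0.
\]

(c) Let $e=\E\{|\fh-f_0|\one_{\Omega_n}\}/f_0$. By (a), $e\le b_n+1$. By the Cauchy--Schwarz inequality and (a),
\[
e^2f_0\le2(b_n+1)\,\E\bigl(\fh^{1/2}-f_0^{1/2}\bigr)^2,
\]
and the integral of the right-hand side is bounded by \eqref{Hell}. Interpolating between these two bounds controls $e$ in $L^{p/(p-1)}(f_0)$, and H\"older's inequality gives the result.

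For sharpness, let $f_0$ be uniform on the unit ball. Take $w(x)=s^{-1/p}\log^{-2}(e/s)$, where $s=1-\|x\|$, so that $w\in L^p(f_0)$. If $s\le cn^{-2/(d+1)}$ with $c$ small, then $x$ lies in a half-space of probability at most $1/(2n)$, so $\fh(x)=0$ with probability at least $1/2$. Integrating over these $x$ gives the stated power of $n$, divided by $\log^2n$.
\end{proof}

\section{Rates of convergence in exponentially weighted norms}\label{Sec:Rates}

Now let $f_0=g$ be log-concave. We write $u=\ph-\phi$ and
\[
\gamma=\min\Bigl\{\frac2{d+4},\frac1d\Bigr\},\qquad N_t=ne^{-t},\qquad D(\mu)=\mu^{\frac{d-1}{d+1}}n^{-\frac2{d+1}}+(\mu/n)^{1/2}+1/n.
\]
For a cube $Q$, let $sQ$ be its concentric dilation. We call the coordinates in which $Q=[-1,1]^d$ \emph{normalised}.

The following lemma is proved in the Appendix. Its first part is a local version of the bound for convex sets in \citet{KDR}.

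\begin{lemma}\label{Lem:Dev}
There is an event $\Omega_n'\subseteq\Omega_n$, of probability at least $1-2n^{-2}$, on which:
\begin{enumerate}
\item[(a)] for all convex $V\subseteq K_\Lambda$ and integers $t\in[0,\Lambda]$,
\[
|(\Pn-P)(V\setminus K_t)|\lap D(e^{-t}|V|)\quad\text{and}\quad|(\Pn-P)(V)|\lap D(P(V));
\]
\item[(b)] if $d\ge4$, then $|(\Pn-P)h|\lap\mu(n\mu)^{-2/d}$ whenever $h=(\psi_1-\psi_2)_+\one_{2Q}$ and $\mu=P(2Q)+1/n$. Here $Q$ is any dyadic cube meeting $K_\Lambda$ with side in $[n^{-2},\Lambda^2]$, and $\psi_1,\psi_2$ are concave on $2Q$, with suprema of absolute values and normalised Lipschitz constants at most a fixed constant.
\end{enumerate}
\end{lemma}

Our first step is to show that $\ph$ can rise above a supporting plane of $\phi$ only on a small set.

\begin{lemma}\label{Lem:Cap}
On $\Omega_n'$, for every affine $\ell\ge\phi$ and every $c\in(0,1]$,
\[
P(\ph>\ell+c)\lap n^{-1}c^{-\max\{2,(d+1)/2\}}\quad\text{and}\quad\Ph(\ph>\ell+2)\lap n^{-1}.
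\]
\end{lemma}
\begin{proof}
Let $V_s=\{\ph>\ell+s\}$, and suppose that $h=\max(\ph-\ell)$ exceeds $c$. On $V_c$ we have $\fh\ge(1+c)f_0$. Applying \eqref{test} to $(\ph-\ell-c)_+$, and then Lemma~\ref{Lem:Dev}(a), we get
\[
c\int_c^hP(V_s)\,ds\le\int_c^h(\Pn-P)(V_s)\,ds\lap(h-c)D(P(V_c)).
\]
Shrink $V_c$ by the factor $1-1/\Lambda$ towards a maximiser of $\ph-\ell$. The image lies in $V_{c+(h-c)/\Lambda}$. Since $-\Lambda\le\phi\le0$ on $C_n$, this map decreases $\phi$ by at most one. Hence $\int_c^hP(V_s)\,ds\gtrsim(h-c)P(V_c)/\Lambda$. It follows that $cP(V_c)\lap D(P(V_c))$, which is the first claim. For the second, $h\lesssim\Lambda$, so
\[
\Ph(V_2)\le\Pn(\ph-\ell-1)_+\lesssim\Lambda\Pn(V_1)\lap1/n.\qedhere
\]
\end{proof}

\begin{prop}\label{Prop:Pos}
On $\Omega_n'$, for every integer $t\in[0,\log n]$,
\[
\int_{K_t^c}(\fh-f_0)_+\lap e^{-t}N_t^{-\gamma}.
\]
\end{prop}
\begin{proof}
Let $t_*=\lfloor\log n\rfloor$. By \eqref{test} and Lemma~\ref{Lem:Dev}(a),
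\begin{equation}\label{far}
\Ph(K_{t_*}^c)\le\Pn(1-t_*-\phi)_+\lap1/n.
\end{equation}
It therefore suffices to bound the integral over the shell $S_t=K_{t+1}\setminus K_t$. Write $N=N_t$.

\emph{Points with $\ph>3-t$.} For $t=0$, use Lemma~\ref{Lem:Cap} with $\ell=0$. For $t\geq1$, choose a supporting function $\ell_x$ of $\phi$ at almost every $x\in S_t$, and let $L=N^\gamma$. By Lemma~\ref{Lem:Planes}(a) with $\eta=1$, the points with $\|\nabla\ell_x\|\le L$ and $\ph(x)>3-t$ are covered by $\lap L^{d/2}$ sets of the form $\{\ph>\ell+2\}$. Their $\Ph$-measure is therefore $\lap L^{d/2}/n\le e^{-t}N^{-\gamma}$.

For the points with $\|\nabla\ell_x\|>L$, let $h$ be the supremum of $(1-t-\ell_x)_+$ over all such $x$. This convex function is at least one at these points, vanishes on $K_{t-1}$, and is at most $\Lambda$ on $K_\Lambda$. Where it is positive and differentiable, $\|\nabla h\|\ge L$. So $K_\Lambda\cap\{h>0\}$ has volume $\lap1/L$, by Lemma~\ref{Lem:Planes}(b). Applying Lemma~\ref{Lem:Dev}(a) to $K_\Lambda$ and to $K_\Lambda\cap\{h=0\}$ gives
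\[
\Ph h\le\Pn h\lap e^{-t}/L+D(e^{-t})\lesssim e^{-t}N^{-\gamma}.
\]

\emph{Points with $\phi<\ph\le3-t$.} These lie in the convex set $W=\{\min(\phi,\ph)\ge-t-1\}$. Those within distance $N^{-1/d}$ of its boundary contribute $\lap e^{-t}N^{-1/d}$. Consider instead such a point $x$ at distance between $\rho$ and $2\rho$ from the boundary, where $\rho$ is dyadic. Reflection in $x$ and concavity show that $\phi$ and $\ph$ take values in $[-t-1,7-t]$ on the ball of radius $\rho$ about $x$. So $x$ lies in a dyadic cube $Q$, of side comparable to $\rho$, such that these bounds hold on $4Q$. For each $\rho$, these cubes have total volume $\lap\rho$. Since $d\gamma\le1$ and there are $O(\Lambda)$ values of $\rho$, it is enough to prove that
\begin{equation}\label{local}
\frac1{|Q|}\int_Qu_+\lap(N')^{-\gamma},\qquad\text{where }N'=N|Q|.
\end{equation}
We may assume that $N'\ge1$. We work in normalised coordinates, in which $\phi$ and $\ph$ have bounded Lipschitz constants on $3Q$.

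If $d\le3$, Lemma~\ref{Lem:Planes}(a) covers $Q\cap\{u>2c\}$ by $\lesssim c^{-d/2}$ sets of the form $\{\ph>\ell+c\}$. By Lemma~\ref{Lem:Cap}, its volume is $\lap c^{-(d+4)/2}/N'$. Integrating over $c$ gives \eqref{local}.

Now let $d\ge4$. For $x\in Q$ with $u(x)>0$, put $V_x=\{\ph>\ell_x+u(x)/2\}$, and call $x$ \emph{confined} if $V_x\subseteq2Q$. Let $\chi$ be the infimum of $\ell_x+u(x)/2$ over confined $x$, and let $h=(\ph-\chi)_+$. Then $h$ vanishes outside $2Q$, is at least $u/2$ at confined points, and is at most $u$ where it is positive. By \eqref{test} and Lemma~\ref{Lem:Dev}(b),
\[
Ph^2\le(\Ph-P)h\le(\Pn-P)h\lap P(Q)(N')^{-2/d}.
\]
By the Cauchy--Schwarz inequality, the confined points contribute $\lap(N')^{-1/d}$ to \eqref{local}.

Suppose that $x$ is not confined and $u(x)>2c$, where $c\le1$. Then $V_x$ contains a point $y\in3Q$ with $|y_i-x_i|\ge1$ for some $i$. For $s\le1$, put
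\[
\delta_j(x)=2\ph(x)-\ph(x+se_j)-\ph(x-se_j)\geq0.
\]
If $\delta_j(x)\le c$ for all $j$, then $V_x$ contains one of the points $x\pm se_j$ for each $j$. It therefore contains a simplex in $3Q$ of volume at least $s^{d-1}/d!$. This contradicts Lemma~\ref{Lem:Cap} when $s^{d-1}=C\Lambda^Cc^{-(d+1)/2}/N'$ with $C$ large. On the other hand, $\int_Q\delta_j\lesssim s^2$, because $\partial_j\ph$ is bounded and monotone along each line in direction $e_j$. By Markov's inequality, the volume of the points under consideration is $\lesssim s^2/c\lap(c^dN')^{-2/(d-1)}$, a bound which is trivially true if $s>1$. Integrating over $c$ again gives $(N')^{-1/d}$.
\end{proof}

For the second main result, let $\mathcal F(a_0,b_0)$ be the class of log-concave densities with $f(x)\le e^{-a_0\|x\|+b_0}$.

\begin{thm}\label{Thm:Rates}
Let $\theta\in[0,1)$ and $r=\min(\gamma,1-\theta)$.
\begin{enumerate}
\item[(a)] There is $C=C(d,\theta)$ such that, for every log-concave $f_0$ and $n\ge d+1$,
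\[
\E\int_{\{f_0>0\}}\Bigl(\frac{\sup f_0}{f_0}\Bigr)^\theta|\fh-f_0|\le Cn^{-r}\log^Cn.
\]
The integral is also $O(n^{-r}\log^Cn)$ almost surely. In particular, for $a=\theta a_0$, both bounds hold for $\int e^{a\|x\|}|\fh(x)-f_0(x)|\,dx$ when $f_0\in\mathcal F(a_0,b_0)$, with constants that also depend on $a_0$ and $b_0$.
\item[(b)] If $a=\theta a_0$ and $b_0$ is large enough, then for some $c>0$ and all large $n$,
\[
\sup_{f_0\in\mathcal F(a_0,b_0)}\E\int e^{a\|x\|}|\fh(x)-f_0(x)|\,dx\ge cn^{-r}.
\]
If $d\le4$ or $\theta\ge1-1/d$, the same lower bound holds for every estimator.
\end{enumerate}
\end{thm}

\noindent\textbf{Remark:} The estimator is thus minimax optimal, up to logarithms, for all of the exponential weights when $d\le4$, and for the heaviest of them in every dimension. To prove (a), we try to raise $\ph$ outside a level set of $f_0$. Where this is possible, optimality shows that $\fh$ has enough mass. Where it is not, $\ph$ is nearly affine along a segment leading back to the level set, and we extrapolate along that segment.

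\begin{proof}
Part (b) is proved in the Appendix. The quantity in (a) is affine invariant, so we keep our normalisation. The last assertion of (a) follows from the others, because $e^{a\|x\|}\le\{e^{b_0}/f_0(x)\}^\theta$ and $\sup f_0$ is bounded below on $\mathcal F(a_0,b_0)$. Proposition~\ref{Prop:Pos} with $t=0$ gives
\begin{equation}\label{TV}
\int|\fh-f_0|\lap n^{-\gamma}\quad\text{on }\Omega_n',
\end{equation}
so we may assume that $\theta>0$. We work on $\Omega_n'$ until the final step.

\emph{Step 1: a test function.} Fix an integer $t\in[1,\log n]$, and put $K=K_t$ and $\eta=N_t^{-\gamma}$. Let $\ell_1,\ldots,\ell_k$ be those affine pieces of $\ph$ that agree with $\ph$ at some point $z_i\in K$. Let $\ell_0\equiv H+1$, and define
\[
\psi=\min_{0\le i\le k}\ell_i,\qquad\Delta=\min(\eta,\psi-\ph),\qquad A=\{x\in K_\Lambda\setminus K:\psi(x)\ge-\Lambda\}.
\]
Then $0\le\Delta\le\eta$, and $\Delta=0$ on $K\cap C_n$. For $i\ge1$, the cell $\{\psi=\ell_i\}$ is convex and contains $z_i$.

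Since $\Delta$ is a concave function of $(x,\ph(x))$, we have $\Pn\Delta\le\Ph\Delta$ by \eqref{test}. Also $\Ph(\Delta\one_{A^c})\le\eta\Ph(\ph<-\Lambda)\le\eta/n$. Therefore
\begin{equation}\label{balance}
\int_A\Delta(f_0-\fh)\le(P-\Pn)(\Delta\one_A)+\eta/n.
\end{equation}

\emph{Step 2: the empirical error.} We show that
\begin{equation}\label{noise}
(P-\Pn)(\Delta\one_A)\lap\eta^2e^{-t}.
\end{equation}
The point is that $\psi$ can be approximated outside $K$ with as few planes as a function of $d-1$ variables.

Sort the $\ell_i$ into classes indexed by dyadic $L\ge1$, according to whether $L/2<\|\nabla\ell_i\|\le L$; the class $L=1$ also takes all smaller slopes. Fix $L\le2/\eta$ and a dyadic $s\in[\eta/2,C\Lambda]$. Apply Lemma~\ref{Lem:Planes}(a), with accuracy $\eta/2$, to the pairs $(y,\ell_i)$ for which $\mathrm{dist}(y,K)=s$, $\ell_i$ is in class $L$, and $\ell_i(y)=\psi(y)$. Let $\mathcal L$ consist of $\ell_0$ and all the functions selected as $s$ and $L$ vary. It has $\lap(L/\eta)^{(d-1)/2}$ members in class $L$. Put $\chi=\min_{\ell\in\mathcal L}\ell$.

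Suppose that $y\in A$ has $\mathrm{dist}(y,K)\ge\eta$, and that $\psi(y)=\ell_i(y)$ with $\|\nabla\ell_i\|\le1/\eta$. We claim that $\chi(y)\le\psi(y)+\eta$. This is clear if $i=0$. Otherwise, choose $s$ with $s\le\mathrm{dist}(y,K)<2s$. Since the distance to $K$ is convex, it equals $s$ at some point $y_1$ in the second half of $[z_i,y]$, and $\psi=\ell_i$ on this segment. Some $\ell\in\mathcal L$ has $(\ell-\ell_i)(y_1)\le\eta/2$, while $(\ell-\ell_i)(z_i)\ge0$. So $(\ell-\ell_i)(y)\le\eta$, as claimed. The remaining points of $A$ have volume $\lap\eta$, by Lemma~\ref{Lem:Planes}(b), and hence probability $\lap\eta e^{-t}$.

For $\ell\in\mathcal L$, define
\[
V_\ell=\{x\in K_\Lambda:\ \chi(x)=\ell(x),\ \psi(x)\ge\ell(x)-\eta,\ \psi(x)\ge-\Lambda\},
\]
with ties in $\chi$ resolved in a fixed order. These sets are convex and disjoint. By the previous paragraph, the sets $V_\ell\setminus K$ cover $A$ apart from a set that contributes $\lap\eta^2e^{-t}$ to \eqref{noise}. On $V_\ell$,
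\[
\eta-\Delta=\int_{-\eta}^{\eta}\Bigl(\one_{\{\ph+\eta-\ell>s\}}-\one_{\{\min(\ph+\eta,\psi)-\ell>s\}}\Bigr)ds,
\]
and both sets in the integrand are convex. By Lemma~\ref{Lem:Dev}(a), the contribution of $V_\ell\setminus K$ is therefore $\lap\eta D(e^{-t}|V_\ell|)$.

The sets $V_\ell$ in class $L$ have total volume $\lap1/L$, by Lemma~\ref{Lem:Planes}(b) applied to $\chi$. Since $D$ is concave, the sum of $D(e^{-t}|V_\ell|)$ over this class is, with $J=(L/\eta)^{(d-1)/2}$,
\[
\lap JD\Bigl(\frac{e^{-t}}{LJ}\Bigr)=e^{-t}\Bigl\{\bigl(N_t\eta^{\frac{d-1}2}\bigr)^{-\frac2{d+1}}+\Bigl(\frac J{LN_t}\Bigr)^{1/2}+\frac J{N_t}\Bigr\}.
\]
Each term in braces is $\lesssim\eta$, because $1\le L\le2/\eta$ and $N_t\ge\max\{\eta^{-d},\eta^{-(d+4)/2}\}$. This proves \eqref{noise}. Combining it with \eqref{balance} and Proposition~\ref{Prop:Pos}, we obtain
\begin{equation}\label{raised}
\int_{A\cap\{\Delta=\eta\}}(f_0-\fh)_+\lap\eta e^{-t}.
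\end{equation}

\emph{Step 3: extrapolation.} Let $T$ be a positive integer to be chosen, and suppose that $t+2T<t_*$. Put $v=\min(1,|u|)$ on the support of $f_0$, so that
\[
(f_0-\fh)_+\le f_0v\lesssim|\fh-f_0|.
\]
Let $x$ be a point of the shell $S_{t+2T}$ that is not in $A\cap\{\Delta=\eta\}$. Then either $\psi(x)<-\Lambda$ or $\psi(x)-\ph(x)<\eta$. In both cases $x$ lies in the cell of some $\ell_i$ with $i\ge1$. Define $\tau_\lambda x=z_i+\lambda(x-z_i)$. By concavity, $\tau_{1/2}x$ and $\tau_{1/4}x$ belong to $K_{t+T+1}$. We claim that
\begin{equation}\label{extrap}
(f_0-\fh)_+(x)\lesssim f_0(x)\{\eta+v(\tau_{1/2}x)+v(\tau_{1/4}x)\}.
\end{equation}
If $\psi(x)<-\Lambda$, then $\ph(\tau_{1/2}x)\le(H-\Lambda)/2$, so $v(\tau_{1/2}x)=1$. In the other case, $\psi-\ph$ is convex on $[z_i,x]$, so it lies in $[0,\eta)$ there. Since $\psi-\phi$ is also convex on this segment,
\[
u(x)\ge3u(\tau_{1/2}x)-2u(\tau_{1/4}x)-3\eta,
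\]
and \eqref{extrap} follows.

The map $\tau_\lambda$ sends each cell into itself with Jacobian $\lambda^d$. Integrating \eqref{extrap} and adding \eqref{raised} therefore gives
\begin{equation}\label{shell}
\int_{S_{t+2T}}f_0^{-\theta}(f_0-\fh)_+\le C_T\Lambda^Ce^{-(1-\theta)t}N_t^{-\gamma}+Ce^{-(1-\theta)(t+2T)}\int_{K_{t+T+1}}v,
\end{equation}
where $C$ does not depend on $T$.

\emph{Step 4: summation.} Let $I=\int_{K_{t_*}}f_0^{-\theta}|\fh-f_0|$, which is finite. A point $x$ belongs to $K_{t+T+1}$ only if $t>-\phi(x)-T-1$. So the sum over $t$ of the last term in \eqref{shell} is at most
\[
Ce^{-(1-\theta)T}\int_{K_{t_*}}f_0^{1-\theta}v\le C'e^{-(1-\theta)T}I.
\]
Choose $T=T(d,\theta)$ so that this is at most $I/2$. The positive part of $\fh-f_0$ is controlled by Proposition~\ref{Prop:Pos}, and the region $K_{2T+1}$ by \eqref{TV}. We conclude that, on $\Omega_n'$,
\[
I\lap\sum_{0\le t\le t_*}e^{-(1-\theta)t}N_t^{-\gamma}\lap n^{-r}.
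\]
Since $I\le2n^\theta$ always, it follows that $\E I\lap n^{-r}$.

Outside $K_{t_*}$, the integral of $f_0^{1-\theta}$ is $\lap n^{\theta-1}$. By \eqref{test},
\[
\E\int_{K_{t_*}^c}f_0^{-\theta}\,d\Ph\lesssim P\bigl(f_0^{-\theta}-e^{\theta(t_*-1)}\bigr)_+\lap n^{\theta-1}.
\]
This proves the bound in expectation for large $n$. For the remaining $n$, \eqref{test} bounds the expectation by $2\int f_0^{1-\theta}\lesssim1$.

Finally, by the Borel--Cantelli lemma, almost surely $\Omega_n'$ occurs and $C_n\subseteq K_{\log n+(d+2)\log\log n}$ for all large $n$. Then $f_0^{-\theta}\lap n^\theta$ on $C_n$, and \eqref{far} completes the proof of the almost sure bound.
\end{proof}

\section{Appendix}

We begin with a standard chaining bound, in the form that we need.

\begin{lemma}\label{Lem:Chain}
Let $(k,l)=((d-1)/2,1)$, or let $d\ge4$ and $(k,l)=(d/2,2)$. Let $\mu\in[1/n,n]$ and $N=n\mu$. Let $\mathcal H$ be a uniformly bounded class of functions vanishing outside a set of probability at most $\mu$. Suppose that, for each $\delta\in(0,1]$, it is covered by $\lesssim\delta^{-2}\exp(C\delta^{-k})$ brackets $[h^-,h^+]$ with $h^+-h^-\lesssim\delta^{l-1}$ and $P(h^+-h^-)\lesssim\delta\mu$. Then for each fixed $K$, with probability at least $1-n^{-K}$,
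\[
\sup_{h\in\mathcal H}|(\Pn-P)h|\lesssim\mu\bigl\{N^{-1/(2+k-l)}+\Lambda^2N^{-1/2}\bigr\}.
\]
\end{lemma}
\begin{proof}
Let $\delta_j=2^{-j}$, and choose $J\lesssim\Lambda$ with $\delta_J\asymp N^{-1/(2+k-l)}$. Let $h_j^+$ be the upper bracket of $h$ at level $\delta_j$, and put $h_{-1}^+=0$. The increment $h_j^+-h_{j-1}^+$ is bounded by $C\delta_j^{l-1}$ and has second moment $\lesssim\delta_j^l\mu$. It ranges over at most $\exp\{C(\delta_j^{-k}+\Lambda)\}$ functions. By Bernstein's inequality and a union bound, with the required probability every $h$ satisfies
\[
(\Pn-P)h\lesssim\mu\delta_J+\mu\sum_{j=0}^J\biggl[\Bigl\{\frac{\delta_j^l(\delta_j^{-k}+\Lambda)}N\Bigr\}^{1/2}+\frac{\delta_j^{l-1}(\delta_j^{-k}+\Lambda)}N\biggr].
\]
Summing gives the stated bound. Lower brackets handle $(P-\Pn)h$.
\end{proof}

We use two entropy bounds \citep{Dud,Bro}. Convex subsets of an ellipsoid $E$ can be covered by $\lesssim\delta^{-2}\exp(C\delta^{-(d-1)/2})$ brackets of volume $\delta|E|$. Bounded Lipschitz concave functions on a cube have entropy $\lesssim\delta^{-d/2}$ in the supremum norm.

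\begin{proof}[Proof of Lemma~\ref{Lem:Dev}]
(a) There is a fixed family of $n^C$ ellipsoids of volume at most $n$ such that each convex $V\subseteq K_\Lambda$ lies in a member $E$ with $|E|\lesssim|V|+1/n$. To see this, apply John's theorem to the $n^{-2}$-neighbourhood of $V$, double the resulting ellipsoid, and round its parameters to a grid of mesh $n^{-4}$. For each $E$ and $t$, apply Lemma~\ref{Lem:Chain} with $l=1$ and $\mu=e^{-t}|E|+1/n$ to the sets $V\setminus K_t$ with $V\subseteq E$. A union bound gives the first inequality.

For the second, let $j$ be the largest integer with $V\cap K_j=\emptyset$. Shrinking $V$ by the factor $1/\Lambda$ towards a point of $V\cap K_{j+1}$ maps it into $V\cap K_{j+2}$. Hence $e^{-j}|V|\lap P(V)$, and we may use the first inequality with $t=j$.

(b) Apply Lemma~\ref{Lem:Chain} with $l=2$ to each of the polynomially many cubes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Rates}(b)]
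We give three constructions, all of which lie in $\mathcal F(a_0,b_0)$ for large $b_0$. The first two apply to every estimator.

\emph{The rate $n^{-(1-\theta)}$.} Let $f_0\propto e^{-a_0\|x\|}$, and choose $R$ with $P(\|X_1\|>R)=1/(2n)$, so that $e^{a_0R}\ge2n$. Compare $f_0$ with its conditional version on the ball of radius $R$. The laws of the two samples are at total variation distance at most $1/2$, while the weighted distance between the densities is at least $e^{aR}/(2n)\ge(2n)^{\theta-1}$. Le Cam's two-point bound applies.

\emph{The rate $n^{-2/(d+4)}$.} This rate is known \citep{KDR}; we only check that it arises within our class. Start from the density proportional to $e^{-\|x\|^2}$ on $[0,1]^d$, and divide the cube into cells of side $\rho\asymp n^{-1/(d+4)}$. On each cell, add or subtract $c\rho^2$ times a rescaled copy of a fixed smooth bump with integral zero. For small $c$, all of these densities are log-concave. Changing one sign changes the density by order $\rho^{d+2}$ in $L^1$, and by $O(\rho^{d+4})$ in squared Hellinger distance. Assouad's lemma gives a lower bound of order $\rho^2$.

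\emph{The rate $n^{-1/d}$ for $\fh$ when $d\ge5$.} We take a piecewise affine approximation to a quadratic, as \citet{KGGS} did in convex regression. Let $\rho=1/\lceil n^{1/(2d)}\rceil$ and $N=n\rho^d$, so that $N^{-2/d}\asymp\rho^2\asymp n^{-1/d}$. On $[0,1]^d$, let $\log f_0(x)=\text{const}-\sum_i\kappa(x_i)$, where $\kappa$ interpolates $s^2/2$ linearly between the multiples of $\rho$.

Fix a grid cell $Q$ at distance at least $3\rho$ from the boundary, and use coordinates $y$ in which $Q=[-1/2,1/2]^d$. Let $\ell$ be the affine function equal to $\log f_0$ on $Q$, and put
\[
v_0=\frac{\log f_0-\ell}{\rho^2},\qquad\hat v=\frac{\ph-\ell}{\rho^2},\qquad q(y)=\frac{(1+\|y\|^2)^{1/2}}{8d^{1/2}}.
\]
On $U=[-3/2,3/2]^d$, we have $v_0(y)=-\sum_i(|y_i|-1/2)_+$ and $q\le1/4$. Let $\mathcal A$ be the event that $|\hat v-v_0|\le\epsilon$ on $[-2,2]^d$. We show that $\Pr(\mathcal A)\to0$, uniformly in $Q$, for a small fixed $\epsilon$.

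Put $G=(\hat v+q)_+$ and $G_0=(v_0+q)_+$. On $\mathcal A$, both functions vanish outside $U$, by concavity of $\hat v$ and $v_0$, and $G=\hat v+q$ on $Q$. In the coupling of Lemma~\ref{Lem:Coupling}, $\E\{G(X)-G(Y)\mid Y\}$ is therefore always non-negative. For $Y\in Q$, it is at least
\[
\E\{q(X)-q(Y)\mid Y\}\gtrsim\min\{1,\mathrm{dist}(Y,\text{data})^2\}.
\]
With probability tending to one, $U$ contains $O(N)$ observations. Then half of $Q$ is at distance $\gtrsim N^{-1/d}$ from the data, and so
\begin{equation}\label{gap}
(\Pn-\Ph)G\ge c_1\rho^dN^{-2/d},
\end{equation}
where $c_1>0$ does not depend on $\epsilon$.

On the other hand,
\[
(\Pn-\Ph)G=(P-\Ph)G+(\Pn-P)G_0+(\Pn-P)(G-G_0).
\]
On $\mathcal A$, the first term is $\lesssim\epsilon\rho^{d+2}$. The second is $O_p(\rho^dN^{-1/2})$, which is negligible because $d\ge5$. For the third, let $Z$ consist of the points of $U$ that are within $\epsilon^{1/2}$ of a hyperplane $|y_i|\in\{1/2,3/2\}$, or at which $|v_0+q|\le\epsilon$. Its volume $\zeta$ in the coordinates $y$ tends to zero with $\epsilon$, since $v_0+q$ is strictly convex on each grid cell. On $\mathcal A$, the function $\hat v$ has a bounded Lipschitz constant on $U$. So Lemma~\ref{Lem:Chain}, with $l=2$, bounds the contribution of $Z$ by $C\zeta^{1-2/d}\rho^dN^{-2/d}$.

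On $U\setminus Z$, we have $G-G_0=(\hat v-v_0)\one_{\{v_0+q>\epsilon\}}$. This region lies in $3^d$ boxes, on each of which $\hat v-v_0$ is concave, bounded by $\epsilon$, and $O(\epsilon^{1/2})$-Lipschitz. The same lemma bounds its contribution by $C\epsilon^{1/2}\rho^dN^{-2/d}$. For small $\epsilon$ these bounds contradict \eqref{gap}, so $\Pr(\mathcal A)\to0$.

Concave functions that converge in measure to $v_0$ on $[-3,3]^d$ converge uniformly on $[-2,2]^d$ \citep[Theorem~10.8]{Roc}. Hence, outside $\mathcal A$,
\[
\int_{[-3,3]^d}\min(1,|\hat v-v_0|)\,dy\ge c(\epsilon)>0.
\]
Since $|\fh-f_0|\gtrsim\rho^2\min(1,|\hat v-v_0|)$, summing over the cells gives $\E\int|\fh-f_0|\gtrsim\rho^2\asymp n^{-1/d}$. The weight is at least one, so the proof is complete.
\end{proof}

\end{document}
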